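# Quantization of finite-energy Kähler potentials from one Hörmander estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darvas, Lu and Rubinstein proved that the points, distances and geodesics of the finite-energy spaces $(\mathcal E^p,d_p)$ are limits of their analogues on spaces of Hermitian forms. We give a short proof of their full theorem, including the case of smooth potentials. It does not use positivity of direct images, the Ohsawa–Takegoshi theorem, or approximation from below by Kähler currents. The new ingredient is a uniform weak-type bound for the relative eigenvalues of two $L^2$ norms, obtained from one application of Hörmander's estimate with a smooth weight.

## 1. Introduction

### The theorem

Let $X$ be a compact connected complex manifold of dimension $n$. Let $(L,h)$ be a Hermitian holomorphic line bundle with $\omega=-i\partial\bar\partial\log h>0$. Put
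$$\omega_u=\omega+i\partial\bar\partial u,\qquad V=\int_X\omega^n,\qquad \mathrm{MA}(u)=\omega_u^n/V,\qquad \mathcal H=\{u\in C^\infty(X):\omega_u>0\}.$$
For $1\le p<\infty$, let $d_p$ be the path-length distance on $\mathcal H$ for the norms $\|\dot u\|_{L^p(\mathrm{MA}(u))}$. Its completion is the finite-energy class $\mathcal E^p$ [Da1].

Throughout, $k$ is so large that $L^k$ is very ample. Let $N=\dim H^0(X,L^k)$, write $|s|^2=h^k(s,s)$, and let $\mathcal H_k$ be the set of positive Hermitian forms on $H^0(X,L^k)$. Define order-reversing maps $H_k:\mathcal E^p\to\mathcal H_k$ and $\mathrm{FS}_k:\mathcal H_k\to\mathcal H$ by
$$H_k(u)(s,s)=\int_X|s|^2e^{-ku}\omega^n,\qquad \mathrm{FS}_k(G)=\frac1k\log\sum_{j=1}^N|s_j|^2,$$
where $(s_j)$ is a $G$-orthonormal basis. The integral is finite because elements of $\mathcal E^p$ have zero Lelong numbers.

Any pair $G_0,G_1\in\mathcal H_k$ has an *adapted basis* $(s_j)$, meaning that
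$$G_0(s_i,s_j)=\delta_{ij},\qquad G_1(s_i,s_j)=e^{k\lambda_j}\delta_{ij},\qquad \lambda_1\le\dots\le\lambda_N .$$
Write $\lambda(G_0,G_1)=(\lambda_j)$. The *geodesic* from $G_0$ to $G_1$ is $G_t(s_i,s_j)=e^{kt\lambda_j}\delta_{ij}$, and the distance is
$$d_{p,k}(G_0,G_1)=\|\lambda\|_p,\qquad\text{where }\ \|\lambda\|_p^p=\frac1N\sum_j|\lambda_j|^p .$$

**Theorem A** ([DLR, Theorem 1.2]). *Let $p\ge1$ and $u,u_0,u_1\in\mathcal E^p$. As $k\to\infty$:*

*(i) $d_p(\mathrm{FS}_k(H_ku),u)\to0$.*

*(ii) $d_{p,k}(H_ku_0,H_ku_1)\to d_p(u_0,u_1)$.*

*(iii) Let $u_t$ be the finite-energy geodesic from $u_0$ to $u_1$, and $U^k_t$ the geodesic from $H_ku_0$ to $H_ku_1$. Then $d_p(\mathrm{FS}_k(U^k_t),u_t)\to0$ for every $t\in[0,1]$.*

### Previous proofs

For smooth potentials, (i) follows from Tian's Bergman kernel asymptotics, (ii) is due to Chen–Sun [CS] and Berndtsson [Be2], and (iii) is due to Phong–Sturm [PS] and Berndtsson [Be2]. Berman and Freixas i Montplet [BF] quantized the Monge–Ampère energy on $\mathcal E^1$ for adjoint bundles.

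To my knowledge, the simplest existing proof of the full theorem is still that of [DLR]. Besides Bergman asymptotics, Hörmander's estimate and the basic theory of $\mathcal E^p$, it uses:

1. Berndtsson's theorem for smooth potentials;
2. the quantized maximum principle, which rests on positivity of direct images [Be1] and has to be extended to singular subgeodesics and their endpoint derivatives;
3. the Ohsawa–Takegoshi theorem;
4. approximation of finite-energy potentials from below by Kähler currents, proved using regularity of envelopes and Dinew's uniqueness theorem;
5. endpoint stability of finite-energy geodesics.

Later extensions use the same tools. Darvas–Xia [DX] repeat the argument in a twisted setting. Hou [Ho] treats bounded potentials on semipositive bundles by positivity of direct images. Finski [Fi] treats continuous metrics on big bundles by reduction to the ample case.

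### What is new

We prove Theorem A without any of 1–5. The main step is the following estimate.

**Theorem B.** *For each $v\in\mathcal H$ there is $k_0(v)$ with the following property. For all $k\ge k_0(v)$, all $u\in\mathcal H$ and all $\tau\in\mathbb R$, the vector $\lambda=\lambda(H_kv,H_ku)$ satisfies*
$$\frac1N\,\#\Big\{j:\lambda_j\ge\tau+\frac6k\Big\}\le 2^{n+10}\,\mathrm{MA}(u)\big(\{v-u>\tau\}\big).$$

The point is that $k_0$ does not depend on $u$. We can therefore let $u$ become singular with $k$ fixed, which reduces (ii) to smooth potentials. The smooth case needs only two applications of Jensen's inequality. Parts (i) and (iii) then follow together from (ii) by comparing determinants.

Several ideas are borrowed. Bounding $d_{p,k}$ by the length of a quantized path is in the spirit of [CS]. The two Jensen estimates have counterparts for ordered pairs in [DLR, §§4.3, 5]. The envelope in §4 is a variant of the envelope $P(\delta u)$ of [DLR]. Adding a bounded convex term to the weight is a device in the tradition of Donnelly–Fefferman [DF]. Comparing determinants with energy goes back to Donaldson [Do].

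## 2. Standard facts

Apart from linear algebra, we use only the following results.

**(H) Hörmander's estimate** [De, Ch. VIII], applied to $L^k\otimes K_X^{-1}$. Let $\Phi\in C^\infty(X)$ satisfy $\Theta:=k\omega+\operatorname{Ric}\omega+i\partial\bar\partial\Phi>0$. For each Lipschitz section $f$ of $L^k$ there is $\sigma\in H^0(X,L^k)$ with
$$\int_X|f-\sigma|^2e^{-\Phi}\omega^n\le\int_X|\bar\partial f|^2_\Theta\, e^{-\Phi}\omega^n .$$

**(B) Leading-order Bergman asymptotics** (Tian, Bouche, Catlin, Zelditch; see [MM, Theorem 4.1.1]). For $v\in\mathcal H$ and an $H_kv$-orthonormal basis $(s_j)$, put $Q_kv=\mathrm{FS}_k(H_kv)$ and
$$\beta_k(v)=\frac1N\sum_j|s_j|^2e^{-kv}\omega^n=\frac1Ne^{k(Q_kv-v)}\omega^n .$$
Then $\beta_k(v)\to\mathrm{MA}(v)$ in $C^2$, uniformly as $v$ runs along a smooth compact path in $\mathcal H$.

Since $N=O(k^n)$, taking logarithms gives $Q_kv\to v$ in $C^2$. Hence
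$$d_p(Q_kv,v)\le\sup|Q_kv-v|\to0,\qquad \mathrm{MA}(Q_kv)/\beta_k(v)\to1\ \text{ uniformly}.\tag{1}$$

**(P) Pluripotential theory** [BK, GZ].

* **(P1)** Every $\omega$-psh function is a decreasing limit of elements of $\mathcal H$.
* **(P2)** If $f$ is continuous, the largest $\omega$-psh function $\phi\le f$ is bounded, and the probability measure $\mathrm{MA}(\phi)$ is carried by $\{\phi=f\}$.
* **(P3)** If $a\le b$ are bounded and $\omega$-psh, then $\mathrm{MA}(a)\le\mathrm{MA}(b)$ on $\{a=b\}$. This is a case of Demailly's inequality $\mathrm{MA}(\max(a,b))\ge\mathbf 1_{\{a\ge b\}}\mathrm{MA}(a)$.

We also use *Dini's argument*: if continuous functions on $X$ decrease to a limit that is strictly below a continuous function $g$, then one of them is already strictly below $g$.

**(D) The space $\mathcal E^p$** [Ch, Da1, Da2]. A path $\varphi_t$ is a *subgeodesic* if $\varphi_{\operatorname{Re}z}(x)$ is $\omega$-psh in $(z,x)$.

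* **(D1)** The weak geodesic $\gamma_t$ between $\gamma_0,\gamma_1\in\mathcal H$ is $C^1$ on $[0,1]\times X$. It dominates every continuous subgeodesic whose endpoints lie below $\gamma_0,\gamma_1$. By [Da1, Theorem 1],
$$d_p(\gamma_0,\gamma_1)^p=\int|\dot\gamma_0|^p\,\mathrm{MA}(\gamma_0)=\int|\dot\gamma_1|^p\,\mathrm{MA}(\gamma_1).$$
* **(D2)** We have $\mathcal E^p\subset\mathcal E^1$ and $d_1\le d_p$. If $u^j\in\mathcal H$ decrease to $u\in\mathcal E^p$, then $d_p(u^j,u)\to0$. Moreover $\|u-v\|_{L^p(\mathrm{MA}(u))}\le C_{n,p}\,d_p(u,v)$ [Da1, Theorems 2 and 3].
* **(D3)** Let $u_0,u_1\in\mathcal E^p$. There is $\psi\in\mathcal E^p$ with $\psi\le\min(u_0,u_1)$. The finite-energy geodesic $u_t\in\mathcal E^p$ is the upper envelope of the subgeodesics joining $u_0$ to $u_1$. It equals the decreasing limit of the weak geodesics $u^j_t$ whenever $u^j_0,u^j_1\in\mathcal H$ decrease to $u_0,u_1$.
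* **(D4)** If $u_0,u_1\le0$, then $t\mapsto d_1(0,u_t)$ is affine. Indeed, $-d_1(0,u_t)$ is the Monge–Ampère energy of $u_t$.

In (D1), the law of $\dot\gamma_0$ under $\mathrm{MA}(\gamma_0)$ equals the law of $\dot\gamma_1$ under $\mathrm{MA}(\gamma_1)$, as first observed in [Be2]. To see this, apply (D1) with $p=1$ to the geodesics $\gamma_t-t\tau$ and differentiate twice in $\tau$ in the sense of distributions. With $x_\pm=\max(\pm x,0)$, it follows that
$$d_p(\gamma_0,\gamma_1)^p=\int(\dot\gamma_0)_-^p\,\mathrm{MA}(\gamma_0)+\int(\dot\gamma_1)_+^p\,\mathrm{MA}(\gamma_1).\tag{2}$$

## 3. Smooth potentials

Give a tangent vector $\dot G$ at $G\in\mathcal H_k$ the norm $k^{-1}\|\nu\|_p$, where $\nu$ lists the eigenvalues of $G^{-1}\dot G$. The next lemma is known ([Bh], [DLR, Theorem 1.1]); we include a proof.

**Lemma 1.** *$d_{p,k}$ is the path-length distance of this norm. In particular it satisfies the triangle inequality.*

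*Proof.* The geodesic from $G_0$ to $G_1$ has length $d_{p,k}(G_0,G_1)$. Let $G_t$ be any smooth path with these endpoints. By $C^1$ approximation we may assume that it is polynomial in $t$. Rellich's theorem [Ka, Ch. II, §6] gives a basis $f_j(t)$, analytic in $t$, that is $G_0$-orthonormal and $G_t$-orthogonal.

Put $a_j=G_t(f_j,f_j)$. Since $\operatorname{Re}G_t(\dot f_j,f_j)=a_j\operatorname{Re}G_0(\dot f_j,f_j)=0$, we have $\dot a_j=\dot G_t(f_j,f_j)$. So the numbers $(\log a_j)'$ are the diagonal entries of $\dot G_t$ in a $G_t$-orthonormal basis. The diagonal of a Hermitian matrix has $\ell^p$ norm at most that of its eigenvalues. Integrating in $t$ shows that the length is at least $k^{-1}\|(\log a_j(1))_j\|_p=d_{p,k}(G_0,G_1)$. ∎

For $G\in\mathcal H_k$ and $\varphi=\mathrm{FS}_k(G)$, set
$$\kappa(G)=\max_{G(s,s)=1}N\int_X|s|^2e^{-k\varphi}\,\mathrm{MA}(\varphi).$$
For $v\in\mathcal H$ we have $Ne^{-kQ_kv}\beta_k(v)=e^{-kv}\omega^n$. So (1) gives
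$$\kappa(H_kv)\to1.\tag{3}$$

**Lemma 2.** *Let $G_t$ be a geodesic in $\mathcal H_k$ and $\lambda=\lambda(G_0,G_1)$. Then $\varphi_t=\mathrm{FS}_k(G_t)$ is a subgeodesic, and*
$$d_p(\varphi_0,\varphi_1)^p\le\kappa(G_0)\|\lambda_+\|_p^p+\kappa(G_1)\|\lambda_-\|_p^p .$$

*Proof.* In an adapted basis, $\varphi_{\operatorname{Re}z}=\frac1k\log\sum_j|e^{-kz\lambda_j/2}s_j|^2$, which is $\omega$-psh in $(z,x)$. Moreover
$$-\dot\varphi_t=\sum_j\lambda_jq_{j,t},\qquad q_{j,t}:=e^{-kt\lambda_j}|s_j|^2e^{-k\varphi_t}.$$
Here $\sum_jq_{j,t}=1$ and $\int q_{j,t}\,\mathrm{MA}(\varphi_t)\le\kappa(G_t)/N$.

Let $\gamma_t$ be the weak geodesic from $\varphi_0$ to $\varphi_1$. Then $\gamma_t\ge\varphi_t$, with equality at both ends. So $\dot\gamma_0\ge\dot\varphi_0$ and $\dot\gamma_1\le\dot\varphi_1$. By Jensen's inequality,
$$(\dot\gamma_0)_-^p\le\sum_j(\lambda_j)_+^p\,q_{j,0},\qquad(\dot\gamma_1)_+^p\le\sum_j(\lambda_j)_-^p\,q_{j,1}.$$
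Insert these bounds in (2). ∎

**Proposition 3.** *If $v_0,v_1\in\mathcal H$, then $d_{p,k}(H_kv_0,H_kv_1)\to d_p(v_0,v_1)$.*

*Proof.* Lemma 2 and (3) give $d_p(Q_kv_0,Q_kv_1)\le(1+o(1))\,d_{p,k}(H_kv_0,H_kv_1)$. By (1), the lower limit of $d_{p,k}(H_kv_0,H_kv_1)$ is at least $d_p(v_0,v_1)$.

For the upper limit, let $v_t$ be any smooth path in $\mathcal H$ from $v_0$ to $v_1$. For fixed $t$, choose an $H_kv_t$-orthonormal basis $(s_j)$ that diagonalizes $\frac{d}{dt}H_kv_t$. The $p$-th power of the speed of $t\mapsto H_kv_t$ is
$$\frac1N\sum_j\Big|\int\dot v_t\,|s_j|^2e^{-kv_t}\omega^n\Big|^p\le\int|\dot v_t|^p\,\beta_k(v_t),$$
by Jensen's inequality. By Lemma 1 and (B), the upper limit is at most the length of the path $v_t$. Take the infimum over paths. ∎

## 4. Proof of Theorem B

Choose $k_0(v)$ so that for $k\ge k_0(v)$,
$$\tfrac k4\,\omega_v+\operatorname{Ric}\omega>0,\qquad\beta_k(v)\le2\,\mathrm{MA}(v).\tag{4}$$
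Replacing $u$ by $u+\tau$, we may assume $\tau=0$. Let $\phi$ be the largest $\omega$-psh function below $\min(v,2u-v)$, and put
$$A=\{\phi<v\}.$$
We bound the measure of $A$, and then show that every eigensection with $\lambda_j\ge6/k$ has a definite share of its mass on $A$.

**Step 1: the measure of $A$.** By (P2), $\mathrm{MA}(\phi)$ is carried by the union of $\{\phi=v\}$ and $\{\frac{\phi+v}2=u<v\}$. On the first set, $\mathrm{MA}(\phi)\le\mathrm{MA}(v)$ by (P3). Since $\frac{\phi+v}2\le u$ everywhere, on the second set (P3) gives
$$\mathrm{MA}(\phi)\le2^n\mathrm{MA}\big(\tfrac{\phi+v}2\big)\le2^n\mathrm{MA}(u).$$
Hence $1\le\mathrm{MA}(v)(X\setminus A)+2^n\mathrm{MA}(u)(\{u<v\})$. That is,
$$\mathrm{MA}(v)(A)\le2^n\,\mathrm{MA}(u)(\{u<v\}).\tag{5}$$

**Step 2: a smooth weight and a cutoff.** By (P1) and Dini's argument, there is $\tilde\phi\in\mathcal H$ with $\phi\le\tilde\phi\le\min(v,2u-v)+2/k$. The smooth function $\rho=\frac k2(\tilde\phi-v)$ satisfies
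$$\rho\le1,\qquad\rho\le k(u-v)+1,\qquad\{\rho<0\}\subset A,\qquad i\partial\bar\partial\rho\ge-\tfrac k2\omega_v.\tag{6}$$
Put
$$\Phi=kv+\rho+\tfrac16e^\rho,\qquad\chi=\min(1,e^\rho).$$
Since $\frac16e^\rho\le\frac12$, the form $\Theta$ in (H) satisfies
$$\begin{aligned}\Theta&=k\omega_v+\operatorname{Ric}\omega+\big(1+\tfrac16e^\rho\big)\,i\partial\bar\partial\rho+\tfrac16e^\rho\,i\partial\rho\wedge\bar\partial\rho\\&\ge\big(\tfrac k4\omega_v+\operatorname{Ric}\omega\big)+\tfrac16e^\rho\,i\partial\rho\wedge\bar\partial\rho .\end{aligned}$$
By (4), $\Theta>0$ and $|\bar\partial\rho|_\Theta^2\le6e^{-\rho}$. The function $\chi$ is Lipschitz, with $\bar\partial\chi=\mathbf 1_{\{\rho<0\}}e^\rho\,\bar\partial\rho$ almost everywhere. Therefore
$$|\bar\partial\chi|^2_\Theta\le6e^\rho\,\mathbf 1_A\quad\text{almost everywhere}.\tag{7}$$

**Step 3: mass of eigensections on $A$.** Let $\|\cdot\|_v$, $\|\cdot\|_u$ and $\|\cdot\|_*$ be the $L^2(\omega^n)$ norms on sections of $L^k$ with weights $e^{-kv}$, $e^{-ku}$ and $e^{-kv-\rho}$. The first two inequalities in (6) give
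$$\|\cdot\|_v\le2\|\cdot\|_*,\qquad\|\cdot\|_u\le2\|\cdot\|_* .$$
Let $(s_j)$ be adapted to $(H_kv,H_ku)$, and put $m_j=\int_A|s_j|^2e^{-kv}\omega^n\le1$.

Fix $j$ and apply (H) to $f=\chi s_j$. By (7) and the bounds $0\le\Phi-kv-\rho\le\frac12$, we obtain a holomorphic section $\sigma$ with
$$\|\chi s_j-\sigma\|_*^2\le6\sqrt e\;m_j\le16\,m_j .$$
Since $\chi^2\le e^\rho$, we have $\|\chi s_j\|_*\le1$, and so $\|\sigma\|_*\le5$. Thus
$$\|\chi s_j-\sigma\|_v\le8\sqrt{m_j},\qquad\|\sigma\|_u\le10 .$$
Expanding $\sigma$ in the adapted basis gives $|\langle\sigma,s_j\rangle_v|\le e^{-k\lambda_j/2}\|\sigma\|_u$. As $\chi\ge0$ everywhere and $\chi=1$ off $A$,
$$1-m_j\le\langle\chi s_j,s_j\rangle_v\le|\langle\sigma,s_j\rangle_v|+\|\chi s_j-\sigma\|_v\le10\,e^{-k\lambda_j/2}+8\sqrt{m_j}.$$
If $\lambda_j\ge6/k$, then $10e^{-k\lambda_j/2}\le10e^{-3}<\frac12$. This forces $9\sqrt{m_j}\ge\frac12$, so $m_j\ge2^{-9}$.

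Summing over $j$ and using (4) and (5),
$$\frac1N\#\Big\{j:\lambda_j\ge\frac6k\Big\}\le\frac{2^9}N\sum_jm_j=2^9\beta_k(v)(A)\le2^{n+10}\,\mathrm{MA}(u)(\{u<v\}).\qquad∎$$

## 5. Proof of Theorem A(ii)

Let $u\le v$ be in $\mathcal H$ and $k\ge k_0(v)$. Then $\lambda=\lambda(H_kv,H_ku)\ge0$. Multiply the inequality of Theorem B by $p\tau^{p-1}$ and integrate over $\tau>0$:
$$\big\|(\lambda-\tfrac6k)_+\big\|_p^p\le2^{n+10}\int(v-u)^p\,\mathrm{MA}(u).$$
By (D2), there is $C=C(n,p)$ with
$$d_{p,k}(H_kv,H_ku)\le C\,d_p(v,u)+6/k.\tag{8}$$

Now let $u\in\mathcal E^p$, and let $u^j\in\mathcal H$ decrease to $u$. Fix $j$ and $k\ge k_0(u^j)$, and apply (8) to the pair $u^l\le u^j$ for $l\ge j$. As $l\to\infty$, we have $H_ku^l\to H_ku$ by monotone convergence, and $u^l\to u$ in $d_p$. Hence
$$d_{p,k}(H_ku^j,H_ku)\le C\,d_p(u^j,u)+6/k\qquad\text{for }k\ge k_0(u^j).$$

Apply this to $u_0$ and to $u_1$. The triangle inequality and Proposition 3 give, for every $j$,
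$$\limsup_k\big|d_{p,k}(H_ku_0,H_ku_1)-d_p(u_0,u_1)\big|\le(C+1)\big(d_p(u_0^j,u_0)+d_p(u_1^j,u_1)\big).$$
The right side tends to $0$ as $j\to\infty$. ∎

## 6. Proof of Theorem A(iii) and (i)

Part (i) is the case $u_0=u_1=u$, $t=0$ of (iii), so it suffices to prove (iii). Fix $t\in[0,1]$. Adding the same constant to $u_0$ and $u_1$, we may assume $u_0,u_1\le-1$. Then $u_t\le-1$ by convexity in $t$.

Let $w\in\mathcal H$ satisfy $u_t<w\le0$. By (P1), Dini's argument and (D2), such $w$ exist with $d_p(w,u_t)$ arbitrarily small. Put
$$\lambda^k=\lambda(H_kw,U^k_t).$$

**Step 1: $\lambda^k\ge0$ for large $k$.** Let $u_t^j$ be as in (D3). By Dini's argument there are $j$ and $\delta>0$ with $u^j_t\le w-2\delta$. For large $k$ and $i=0,1$, monotonicity and (1) give
$$\mathrm{FS}_k(U^k_i)\le Q_ku_i^j\le u_i^j+\delta .$$
The path $r\mapsto\mathrm{FS}_k(U^k_r)$ is a subgeodesic by Lemma 2. So (D1) gives $\mathrm{FS}_k(U^k_t)\le u^j_t+\delta\le w-\delta$.

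Every holomorphic section $s$ therefore satisfies $|s|^2\le U^k_t(s,s)\,e^{k(w-\delta)}$. Integrating against $e^{-kw}\omega^n$ gives $H_kw\le Ve^{-k\delta}U^k_t\le U^k_t$ for large $k$.

**Step 2: $\|\lambda^k\|_1$ is small.** Put $D_k(G)=\frac1{kN}\log\det\big(H_k(0)^{-1}G\big)$. This function is affine along geodesics, and it equals $d_{1,k}(H_k(0),G)$ when $G\ge H_k(0)$. By Step 1,
$$\|\lambda^k\|_1=D_k(U_t^k)-D_k(H_kw)=(1-t)D_k(H_ku_0)+tD_k(H_ku_1)-D_k(H_kw).$$
Apply part (ii) with $p=1$ to each of the last three terms, and then use (D4):
$$\lim_k\|\lambda^k\|_1=d_1(0,u_t)-d_1(0,w)\le d_p(w,u_t).\tag{9}$$

**Step 3: $\|\lambda^k\|_p$ is small.** Take $\psi\in\mathcal E^p$ with $\psi\le\min(u_0,u_1)$. Let $\eta\in\mathcal H$ be arbitrary, and put $M=1+\sup|\eta|$. Convexity of the exponential and the inequality $w\le\eta+M$ give
$$U^k_t\le(1-t)U^k_0+tU^k_1\le H_k\psi,\qquad H_kw\ge e^{-kM}H_k\eta .$$
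Put $\mu^k=\lambda(H_k\eta,H_k\psi)$. By the min–max principle, $\lambda^k_j\le M+\mu^k_j$. Hence $0\le\lambda^k_j\le\min(\lambda^k_j,M)+|\mu^k_j|$, and so
$$\|\lambda^k\|_p\le\big(M^{p-1}\|\lambda^k\|_1\big)^{1/p}+\|\mu^k\|_p .$$
By (9) and part (ii),
$$\limsup_k\|\lambda^k\|_p\le\big(M^{p-1}d_p(w,u_t)\big)^{1/p}+d_p(\eta,\psi).\tag{10}$$

**Step 4: conclusion.** Apply Lemma 2 with $G_0=H_kw$ and $G_1=U^k_t$. Since $\lambda^k\ge0$, the term containing $\kappa(G_1)$ vanishes. By (3),
$$d_p\big(Q_kw,\mathrm{FS}_k(U^k_t)\big)\le(1+o(1))\,\|\lambda^k\|_p .$$
Combining this with (1) and (10),
$$\limsup_kd_p\big(\mathrm{FS}_k(U^k_t),u_t\big)\le d_p(w,u_t)+\big(M^{p-1}d_p(w,u_t)\big)^{1/p}+d_p(\eta,\psi).$$
The left side depends on neither $w$ nor $\eta$, and $M$ depends only on $\eta$. First let $w\to u_t$ in $d_p$, and then let $\eta\to\psi$ in $d_p$. The right side tends to $0$. This completes the proof of Theorem A. ∎
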